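\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hQ}{\hat{Q}}
\newcommand{\hR}{\hat{R}}
\newcommand{\ctop}{c^{\mathrm{top}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
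\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{assumptions}[equation]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Supertraces of Homotopies]{Supertraces of Homotopies and an Elementary
Proof of the Vanishing of the Higher Herbrand Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a matrix factorization the supertrace of a product of
null-homotopies. For the matrix factorizations coming from an isolated complete
intersection singularity of codimension $c \geq 2$, this invariant is a
polynomial of negative degree, and so it is zero.

From this we obtain a short proof of Walker's theorem that, in characteristic
$0$, the higher Herbrand difference $h_c$ and Dao's invariant $\eta_c$ vanish
for such rings. Beyond textbook algebra, the proof uses only the
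Eisenbud--Shamash resolution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the growth of $\Ext$ and $\Tor$ over a ring
$R = Q/(f_1, \dots, f_c)$, where $Q$ is smooth over a field and
$f_1, \dots, f_c$ is a regular sequence. By a construction of Eisenbud
\cite{Eisenbud}, a finitely generated $R$-module determines, locally on $Q$, a
graded {\em matrix factorization} of $W = \sum_j f_jT_j$. This is a graded free
module $F$ of finite rank over $Q[T_1, \dots, T_c]$, with each $T_j$ in degree
$2$, together with an endomorphism $D$ of degree $1$ whose square is $W$.

A {\em homotopy} for a ring element $t$ is an odd endomorphism $\lambda$ with
$D\lambda + \lambda D = t$. When the members of a regular sequence
$t_1, \dots, t_n$ have homotopies $\lambda_1, \dots, \lambda_n$, we take a
supertrace to form the {\em trace class}
$$
\tau(F) = \str(\lambda_n \cdots \lambda_1) \mod (t_1, \dots, t_n).
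$$
Our key technical result says that two of the variables $T_j$ are enough to
force this class to vanish.

\begin{thm} \label{IntroThm1}
Let $t_1, \dots, t_n$, with $n \geq 1$, be a regular sequence in the maximal
ideal of a Noetherian local ring $Q$, and let $F$ be a graded matrix
factorization over $Q[T_1, \dots, T_c]$, with $c \geq 2$. If every $t_i$ has a
homotopy on $F[T_1^{-1}]$ and a homotopy on $F[T_2^{-1}]$, then
$\tau(F[T_1^{-1}]) = 0$.
\end{thm}

We apply this to the following invariants. Suppose $R$ has only isolated
singularities, and let $M$ and $N$ be finitely generated $R$-modules. For
$\epsilon = 0, 1$ and $i \gg 0$, the length of $\Ext^{2i+\epsilon}_R(M,N)$ is a
polynomial in $i$ of the form
\begin{equation} \label{E:coeff}
\len \Ext_R^{2i+\epsilon}(M,N) = a_\epsilon \, i^{c-1} +
\text{ terms of lower degree}.
\end{equation}
Up to a non-zero factor depending only on $c$, the {\em higher Herbrand
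difference} $h_c^R(M,N)$ of Celikbas and Dao \cite{CD} is $a_0 - a_1$. The same
recipe applied to $\Tor$ gives Dao's invariant $\eta_c^R(M,N)$ \cite{Dao}. For
$c = 1$ these are multiples of Buchweitz's Herbrand difference
\cite{Buchweitz} and Hochster's $\theta$ pairing \cite{Hochster}, and they are
often non-zero. For $c \geq 2$, Moore, Piepmeyer, Spiroff and Walker
\cite{MPSW} conjectured that $\eta_c$ vanishes and proved this in the graded
case. Our goal is a simple proof of the following theorem of Walker
\cite[1.2]{Walker}.

\begin{thm}[Walker] \label{IntroThm}
Suppose $R = Q/(f_1, \dots, f_c)$, where $Q$ is a smooth algebra over a field
of characteristic $0$ and $f_1, \dots, f_c$ is a regular sequence. If
$c \geq 2$ and $R$ has a zero-dimensional singular locus, then
$h_c^R(M,N) = \eta_c^R(M,N) = 0$ for every pair of finitely generated
$R$-modules $M$, $N$.
\end{thm}

Walker's proof is the only earlier one that we know of. It uses Orlov's
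equivalence \cite{Orlov, BW} to pass to twisted matrix factorizations on
$\bP^{c-1}_Q$, constructs Chern characters for these from connections and
Atiyah classes, and proves that the top Chern class vanishes by computing the
local cohomology of a Jacobian sheaf. It then invokes the Riemann--Roch theorem
of Polishchuk and Vaintrob \cite{PV}, of which there are other proofs in
\cite{DM} and \cite{BrownWalker}. The proof given here uses none of these
results. The one Riemann--Roch formula that we need is proved from scratch, by
induction on the number of variables. The vanishing of the top Chern class
\cite[1.1]{Walker} is not needed, but we recover it in Appendix \ref{app}.

Several of the ideas are borrowed. The plan of computing $h_c$ on a general
hypersurface, and of exploiting the fact that a negative line bundle on
$\bP^{c-1}$ has no sections, is Walker's. The trace class is a way of writing
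down the relevant section directly. That class is a version of the Kapustin--Li
trace \cite{KapLi}, which Murfet \cite{Murfet} expressed in terms of arbitrary
homotopies and showed to be independent of them. Proposition \ref{prop:index}
and Theorem \ref{thm:RR} are variants of formulas of Dyckerhoff and Murfet
\cite[\S\S 9, 11]{DM} and of \cite{PV}, and we pass from the first to the
second by expanding a product, as in \cite{DM}. Where \cite{DM} uses the
perturbation lemma and the non-degeneracy of the residue pairing, we use a
connecting homomorphism and the exactness of a Koszul complex.

\section{Supertraces for matrix factorizations}

In this section, $A$ is a commutative ring and $W$ is an element of $A$.

\subsection{Homotopies}
A {\em matrix factorization} of $W$ is a $\Z/2$-graded free $A$-module $F$ of
finite rank with an odd endomorphism $D = D_F$ such that $D^2 = W$. Commutators
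and tensor products of maps follow the Koszul sign rule. If $E$ and $F$ are
matrix factorizations of $V$ and $W$, then $E \otimes_A F$, equipped with
$D_E \otimes 1 + 1 \otimes D_F$, is one of $V + W$. If $V = W$, then
$\Hom_A(E,F)$ is a complex, with differential
$\phi \mapsto D_F\phi - (-1)^{|\phi|}\phi D_E$. It is isomorphic to
$E^* \otimes_A F$, where the dual $E^*$ is a matrix factorization of $-W$.

The {\em supertrace} of an endomorphism is the trace of its even diagonal block
minus the trace of its odd diagonal block. It vanishes on commutators and
satisfies $\str(\alpha \otimes \beta) = \str(\alpha)\str(\beta)$.

A {\em homotopy for $u \in A$} is an odd endomorphism $\lambda$ of $F$ with
$[D, \lambda] = u$. Given a derivation $\partial$ of $A$, we write $\partial D$
for the result of applying $\partial$ to the entries of the matrix of $D$ in a
chosen homogeneous basis. Differentiating $D^2 = W$ shows that $\partial D$ is
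a homotopy for $\partial W$.

For $I = \{i_1 < \dots < i_p\}$, we put
$\lambda_I = \lambda_{i_1} \cdots \lambda_{i_p}$ and
$e_I = e_{i_1} \wedge \dots \wedge e_{i_p}$, where $e_1, \dots, e_m$ is the
standard basis of $A^m$. The Koszul complex $\cK(u_1, \dots, u_m)$ is the
exterior algebra of $A^m$, with differential $(\sum_i u_ie_i) \wedge -$.

\begin{lem} \label{lem:basic}
If $\lambda_1, \dots, \lambda_m$ are homotopies for $u_1, \dots, u_m$, then
\begin{equation} \label{E:basic}
\sum_{i=1}^m (-1)^{i-1} u_i
\str(\lambda_1 \cdots \widehat{\lambda_i} \cdots \lambda_m) = 0.
\end{equation}
Moreover, $\sum_{|I| = p} \str(\lambda_I) e_I$ is a cocycle of
$\cK(u_1, \dots, u_m)$ for every $p$.
\end{lem}

\begin{proof}
By the Leibniz rule, the sum in \eqref{E:basic} is the supertrace of the
commutator $[D, \lambda_1 \cdots \lambda_m]$. The second assertion is
\eqref{E:basic} for the subsequences of length $p+1$.
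\end{proof}

\subsection{The trace class}
Call a sequence $t = (t_1, \dots, t_n)$ in $A$ {\em admissible} if each $t_j$
is a non-zero-divisor modulo any set of the others. A regular sequence in the
maximal ideal of a Noetherian local ring is admissible, and it remains so in
any flat algebra over that ring.

\begin{defn}
If $t$ is admissible and $\lambda_1, \dots, \lambda_n$ are homotopies for
$t_1, \dots, t_n$ on $F$, the {\em trace class} of $F$ with respect to $t$ is
$$
\tau(F) := \str(\lambda_n \cdots \lambda_1) \in A/(t).
$$
\end{defn}

\begin{lem} \label{lem:ind}
The class $\tau(F)$ does not depend on the choice of homotopies.
\end{lem}

\begin{proof}
It is enough to replace one homotopy $\lambda_j$ by another, $\lambda_j'$.
Equation \eqref{E:basic} for the $n+1$ homotopies
$\lambda_n, \dots, \lambda_j, \lambda_j', \dots, \lambda_1$ gives
$$
t_j \left( \str(\lambda_n \cdots \lambda_j' \cdots \lambda_1) -
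\str(\lambda_n \cdots \lambda_j \cdots \lambda_1) \right) \in (t_i : i \ne j),
$$
and admissibility lets us cancel $t_j$.
\end{proof}

\begin{ex} \label{ex:node}
Over $k[[x,y]][T^{\pm 1}]$, let
$$
D = \begin{bmatrix} 0 & x \\ Ty & 0 \end{bmatrix}, \qquad
\lambda_1 = \begin{bmatrix} 0 & 0 \\ 1 & 0 \end{bmatrix}, \qquad
\lambda_2 = \begin{bmatrix} 0 & T^{-1} \\ 0 & 0 \end{bmatrix}.
$$
Then $D^2 = Txy$, the $\lambda_i$ are homotopies for $x$ and $y$, and
$\tau = T^{-1} \neq 0$. This factorization comes from the module $M = R/(x)$
over the hypersurface $R = k[[x,y]]/(xy)$, for which $h_1^R(M,M) \ne 0$.
\end{ex}

\subsection{Euler characteristics}
Now let $A = K[[x_1, \dots, x_n]]$ for a field $K$, and put
$\partial_i = \partial/\partial x_i$. Fix an integer $a \geq 1$, and let
$\rho_A\colon A \to K$ extract the coefficient of $(x_1 \cdots x_n)^{a-1}$.
Note that $\rho_A$ vanishes on the ideal $(x_1^a, \dots, x_n^a)$.

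Let $C$ be a matrix factorization of $0$, that is, a $\Z/2$-graded complex of
finite free modules. If each $x_i^a$ has a homotopy on $C$, then the cohomology
$H(C)$ is finite dimensional, and we set
$\chi(C) = \dim_K H^0(C) - \dim_K H^1(C)$. The case $\phi = \id$ of the next
result is a formula for $\chi(C)$.

\begin{prop} \label{prop:index}
Let $\lambda_1, \dots, \lambda_n$ be homotopies for $x_1^a, \dots, x_n^a$ on
$C$, and let $\phi$ be an even $A$-linear endomorphism of $C$ commuting with
$D$. Then
$$
\str_K\left(\phi \mid H(C)\right) =
\rho_A \str_A\left(\partial_1 D \cdots \partial_n D \cdot \phi \cdot
\lambda_n \cdots \lambda_1\right).
$$
\end{prop}

\begin{proof}
We use induction on $n$. For $n = 0$, this is the fact that a chain
endomorphism of a finite dimensional complex has the same supertrace as the map
it induces on cohomology.

For $n \geq 1$, write $A = B[[x]]$, with $B = K[[x_1, \dots, x_{n-1}]]$ and
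$x = x_n$. The complex $\bar{C} = C/x^aC$ is free over $B$, on the products of
the chosen basis of $C$ with $1, x, \dots, x^{a-1}$. We use the same letter for
an $A$-linear endomorphism of $C$ and the one it induces on $\bar{C}$. For
$i < n$, computing $\partial_i D$ in the basis of $\bar{C}$ gives the map
induced by $\partial_i D$, so this notation is unambiguous.

Let $\pi\colon C \to \bar{C}$ be the projection, let $s$ be its $B$-linear
section given by the basis, and define
$$
\delta = x^{-a}(Ds - sD)\colon \bar{C} \to C.
$$
This odd $B$-linear map anticommutes with $D$ and induces the connecting
homomorphism of $0 \to C \xrightarrow{x^a} C \to \bar{C} \to 0$. On $\bar{C}$,
the map $\lambda_n$ also anticommutes with $D$. If $z$ is a cocycle of $C$,
then $D(\phi\lambda_n z) = x^a \phi z$. Hence $\delta\phi\lambda_n \circ \pi$
and $\phi$ induce the same map on $H(C)$. By the cyclicity of the trace and the
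induction hypothesis,
\begin{align*}
\str_K\left(\phi \mid H(C)\right)
&= \str_K\left(\pi \circ \delta\phi\lambda_n \mid H(\bar{C})\right) \\
&= \rho_B \str_B\left(\partial_1 D \cdots \partial_{n-1} D \cdot \pi\delta
\cdot \phi \cdot \lambda_n \cdots \lambda_1\right).
\end{align*}

It remains to trade $\pi\delta$ for $\partial_n D$. For $g \in A$, let $q_g$ be
the $B$-linear endomorphism of $A/(x^a)$ that sends $x^i$, for $0 \leq i < a$,
to the class of the quotient of $gx^i$ on division by $x^a$. In the basis of
$C$, the matrix of $\pi\delta$ is obtained from that of $D$ by replacing each
entry $g$ with $q_g$. After expanding both supertraces in matrix entries, it
therefore suffices to show that
\begin{equation} \label{E:residue}
\tr_B(h \circ q_g \circ h') =
\text{the coefficient of $x^{a-1}$ in $h \, (\partial_n g) \, h'$}
\end{equation}
for all $g, h, h' \in A$. By cyclicity we may take $h' = 1$. Both sides are
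$B$-bilinear in $g$ and $h$ and depend only on their classes modulo $x^{2a}$,
so we may take $g = x^m$ and $h = x^l$. The operator then sends $x^i$ to
$x^{i+m+l-a}$ if $i \geq a - m$, and to $0$ otherwise. Its trace is $m$ if
$m + l = a$, and is $0$ if not. This is the coefficient of $x^{a-1}$ in
$mx^{m+l-1}$.
\end{proof}

Equation \eqref{E:residue} is an instance of the description of residues as
traces due to Tate \cite{Tate} and Lipman \cite{Lipman}.

\section{From modules over complete intersections to matrix factorizations}

This section translates the invariant $h_c$ into an Euler characteristic. The
material is standard; compare \cite{AB} and \cite{BW}.

\begin{assumptions} \label{assume:local}
In this section we fix the following data.
\begin{itemize}
\item $\hQ = \kappa[[x_1, \dots, x_n]]$ for a field $\kappa$, and
$\hR = \hQ/(f_1, \dots, f_c)$ for a regular sequence of length $c \geq 1$ in
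the maximal ideal.
\item $S = \hQ[T_1, \dots, T_c]$, graded by $\deg T_j = 2$, and
$W = \sum_j f_jT_j$.
\item $K = \kappa(T_1, \dots, T_c)$ and $A = K[[x_1, \dots, x_n]]$.
\end{itemize}
\end{assumptions}

The ring $A$ is the completion of the local ring of $S$ at the prime
$(x_1, \dots, x_n)S$, and so it is flat over $S$.

Let $M$ be a finitely generated $\hR$-module and $P$ a finite free resolution
of $M$ over $\hQ$. Let $\Gamma$ be the graded $\hQ$-linear dual of $S$, with
its natural $S$-module structure.

\begin{thm}[{Eisenbud--Shamash; see \cite[7.1, 7.2]{Eisenbud}}] \label{thm:ES}
There are $\hQ$-linear maps $\sigma_\nu\colon P_i \to P_{i + 2|\nu| - 1}$, for
$\nu \in \mathbb{N}^c$, such that $\sigma_0$ is the differential of $P$ and
$D = \sum_\nu \sigma_\nu \otimes T^\nu$ satisfies $D^2 = W$ on
$P \otimes_{\hQ} S$. The same formula defines a differential on
$\hR \otimes_{\hQ} P \otimes_{\hQ} \Gamma$ that makes it an $\hR$-free
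resolution of $M$.
\end{thm}

We write $E_M$ for the graded matrix factorization $(P \otimes_{\hQ} S, D)$,
with $P_i$ placed in degree $-i$.

\begin{prop} \label{prop:ext}
For finitely generated $\hR$-modules $M$ and $N$, there are $\hQ$-linear
isomorphisms $H^i \Hom_S(E_M, E_N) \cong \Ext^i_{\hR}(M,N)$ for all $i$.
\end{prop}

\begin{proof}
Let $P'$ be the resolution used to form $E_N$. The augmentation $P' \to N$
kills the image of every $\sigma_\nu$, so it induces a chain map
$$
\Hom_S(E_M, E_N) \to \Hom_S(E_M, N \otimes_{\hQ} S) \cong
\Hom_{\hR}(\hR \otimes_{\hQ} P \otimes_{\hQ} \Gamma, N).
$$
The target computes $\Ext_{\hR}(M,N)$ by Theorem \ref{thm:ES}. Filter both
sides by the powers of $(T_1, \dots, T_c)$. These filtrations are finite in
each degree, and the associated graded map is the quasi-isomorphism
$\Hom_{\hQ}(P,P') \otimes_{\hQ} S \to \Hom_{\hQ}(P,N) \otimes_{\hQ} S$.
\end{proof}

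\begin{cor} \label{cor:translate}
Suppose $\Ext^i_{\hR}(M,N)$ and $\Ext^i_{\hR}(N,N)$ have finite length for
$i \gg 0$.
\begin{enumerate}
\item For some $a \geq 1$, every $x_i^a$ has a homotopy on every
$E_N[T_j^{-1}]$.
\item The lengths of the modules $\Ext^i_{\hR}(M,N)$ have the form
\eqref{E:coeff}, and
$$
(c-1)! \, (a_0 - a_1) = \chi\left(\Hom_S(E_M,E_N) \otimes_S A\right).
$$
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $b \gg 0$, the class of $T_j^b \cdot \id$ lies in the finite length
module $H^{2b}\Hom_S(E_N,E_N)$. So for $a \gg 0$ we can write
$x_i^aT_j^b = [D, \mu_{ij}]$, and $T_j^{-b}\mu_{ij}$ is the required homotopy.

(2) The cohomology $H$ of $\Hom_S(E_M,E_N)$ is a finitely generated graded
$S$-module. For $b \gg 0$, its submodule $H' = H^{\geq b}$ is killed by a power
of $(x_1, \dots, x_n)$, and hence is finitely generated over
$\kappa[T] = \kappa[T_1, \dots, T_c]$. By the theory of Hilbert polynomials,
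\eqref{E:coeff} holds, and $(c-1)!\,a_0$ and $(c-1)!\,a_1$ are the ranks over
$\kappa[T]$ of the even and odd parts of $H'$. Since $A$ is flat over $S$ and
$H/H'$ is killed by a power of $T_1$, which is a unit of $A$, we have
$$
H\left(\Hom_S(E_M,E_N) \otimes_S A\right) \cong H' \otimes_S A \cong
H' \otimes_{\kappa[T]} K.
$$
The formula follows by taking dimensions over $K$.
\end{proof}

\section{A needed fact about the generic hypersurface}

We return to the setting of Theorem \ref{IntroThm}.

\begin{assumptions} \label{assume}
We assume that
\begin{enumerate}
\item $k$ is a field of characteristic $0$ and $Q$ is a smooth $k$-algebra,
\item $f_1, \dots, f_c$ is a regular sequence in $Q$, and
\item $R = Q/(f_1, \dots, f_c)$ has a zero-dimensional singular locus.
\end{enumerate}
\end{assumptions}

Let $\fm$ be a maximal ideal of $Q$ containing the $f_j$, and let
$x_1, \dots, x_n$ be a regular system of parameters of $Q_\fm$. The field
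$\kappa = Q/\fm$ is finite and separable over $k$. So the completion of $Q_\fm$
is $\hQ = \kappa[[x_1, \dots, x_n]]$ as a $k$-algebra, and we adopt the
notation of Assumptions \ref{assume:local}. Moreover, the $dx_i$ form a basis
of $\Omega^1_{Q_\fm/k}$, and the dual derivations of $Q_\fm$ are the
restrictions of the derivations $\partial_i$ of $A$.

The following form of Bertini's theorem is where characteristic $0$ matters for
the geometry.

\begin{lem} \label{lem:bertini}
The ring $A/(\partial_1 W, \dots, \partial_n W)$ has finite length.
\end{lem}

\begin{proof}
Let $B \subseteq A$ be the localization of $Q[T] = Q[T_1, \dots, T_c]$ at
$\fm Q[T]$. It contains the field $k(T)$, and $\fm A$ is the maximal ideal of
$A$. It suffices to show that a prime $\fp$ of $B$ containing all the
$\partial_i W$ contains $\fm$.

Let $L$ be the fraction field of $B/\fp$. In $\Omega^1_{L/k}$ we have
$$
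dW = \sum_i \partial_i W \, dx_i + \sum_j f_j \, dT_j = \sum_j f_j \, dT_j.
$$
In characteristic $0$, algebraically independent elements have linearly
independent differentials. The image of $W$ in the domain $B/\fp$ is thus
algebraic over the subfield $k(T)$, and so it is zero or a unit. Since
$W \in \fm B$, it is zero. The displayed equation now shows that every $f_j$
vanishes in $L$.

The contraction $\fq \subseteq \fm$ of $\fp$ to $Q$ is therefore a point of
$\Spec R$. The relations $\sum_j T_j \partial_i f_j = 0$ in $L$ show that the
Jacobian matrix $(\partial_i f_j)$ has rank less than $c$ at $\fq$. So $\fq$ is
a singular point of $R$, hence a maximal ideal, and $\fq = \fm$.
\end{proof}

\section{The vanishing theorems}

We first prove that the trace class vanishes, then that it controls Euler
characteristics, and finally we deduce Theorem \ref{IntroThm}.

\subsection{The vanishing of the trace class}

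\begin{proof}[Proof of Theorem \ref{IntroThm1}]
Put $\bar{S} = (Q/(t))[T_1, \dots, T_c]$, and for $j = 1, 2$ let
$$
\tau_j = \tau(F[T_j^{-1}]) \in \bar{S}[T_j^{-1}] \subseteq
\bar{S}[T_1^{-1}, T_2^{-1}].
$$
Since $D$ has degree $1$ and $t_i$ has degree $0$, the component of degree $-1$
of a homotopy for $t_i$ is again a homotopy for $t_i$. Hence $\tau_1$ and
$\tau_2$ are homogeneous of degree $-n$. Lemma \ref{lem:ind}, applied to
$F[T_1^{-1}, T_2^{-1}]$, gives $\tau_1 = \tau_2$. This element therefore lies
in $\bar{S}[T_1^{-1}] \cap \bar{S}[T_2^{-1}] = \bar{S}$, which is zero in
negative degrees.
\end{proof}

\subsection{A Riemann--Roch formula}

\begin{thm} \label{thm:RR}
Let $A = K[[x_1, \dots, x_n]]$ for a field $K$, and let $W \in A$ be such that
$A/(\partial_1 W, \dots, \partial_n W)$ has finite length. Let $E$ and $F$ be
matrix factorizations of $-W$ and $W$, and suppose each member of
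$t = (x_1^a, \dots, x_n^a)$ has a homotopy on $F$. Then, as elements of $K$,
$$
\chi(E \otimes_A F) =
\rho_A\left( \str(\partial_1 D_E \cdots \partial_n D_E) \cdot \tau(F) \right).
$$
\end{thm}

\begin{proof}
Let $\lambda_i$ be a homotopy for $x_i^a$ on $F$, so that $1 \otimes \lambda_i$
is one on $E \otimes_A F$. Put $\alpha_i = \partial_i D_E$,
$\beta_i = \partial_i D_F$ and $\Lambda = \lambda_n \cdots \lambda_1$. By
Proposition \ref{prop:index}, $\chi(E \otimes_A F) = \rho_A(g)$, where
$$
g = \str\left( (\alpha_1 \otimes 1 + 1 \otimes \beta_1) \cdots
(\alpha_n \otimes 1 + 1 \otimes \beta_n) (1 \otimes \Lambda) \right).
$$
In the Koszul complex $\cK(\partial_1 W, \dots, \partial_n W)$, whose
differential we write as $dW \wedge -$, consider the elements
$$
\omega_p = \sum_{|I| = p} \str(\alpha_I) \, e_I
\quad \text{and} \quad
\zeta_q = \sum_{|J| = q} \str(\beta_J \Lambda) \, e_J.
$$
Each $\alpha_i \otimes 1$ anticommutes with each $1 \otimes \beta_j$, so
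expanding the product gives
$$
g \cdot e_1 \wedge \dots \wedge e_n = \sum_{p=0}^n \omega_p \wedge \zeta_{n-p}.
$$

By Lemma \ref{lem:basic}, $dW \wedge \omega_p = 0$. Likewise, \eqref{E:basic}
for the sequences $(\beta_j)_{j \in J}, \lambda_n, \dots, \lambda_1$ with
$|J| = q+1$ gives $dW \wedge \zeta_q \equiv 0$ modulo $(t)$. The
$\partial_i W$ either form a regular sequence or generate the unit ideal, so
the Koszul complex is exact in degrees less than $n$. For $p < n$ we may thus
write $\omega_p = dW \wedge \xi$ (with $\xi = 0$ if $p = 0$), and then
$$
\omega_p \wedge \zeta_{n-p} = \pm\, \xi \wedge dW \wedge \zeta_{n-p} \equiv 0
\mod (t).
$$
Only the term $p = n$ remains, and so
$g \equiv \str(\alpha_1 \cdots \alpha_n)\str(\Lambda)$ modulo $(t)$.
\end{proof}

\subsection{The vanishing of $h_c$ and $\eta_c$}

A standard duality argument reduces $\eta_c$ to $h_c$. It takes the place of a
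lemma of Dao used in \cite{Walker}.

\begin{lem} \label{lem:tor}
Let $R$ be a Gorenstein local ring that is regular away from its maximal ideal,
and let $M$, $N$ be finitely generated $R$-modules. There is a finitely
generated module $N'$ such that $\len \Tor_i^R(M,N) = \len \Ext^i_R(M,N')$ for
$i \gg 0$.
\end{lem}

\begin{proof}
Let $e = \dim R$, let $Z$ be an $e$-th syzygy of $N$, and set
$N' = \Hom_R(Z,R)$. As $\Ext^{>0}_R(Z,R) = 0$, we have
$\RHom_R(M \otimes^{\mathbf{L}}_R Z, R) \cong \RHom_R(M,N')$, and hence a
spectral sequence
$$
E_2^{p,q} = \Ext^p_R(\Tor^R_q(M,Z), R) \Longrightarrow \Ext_R^{p+q}(M,N').
$$
The terms with $p > e$ vanish. For $q > e$, the module $\Tor_q^R(M,Z)$ has
finite length, so $E_2^{p,q} = 0$ unless $p = e$. For $i \gg 0$ we get
$$
\Ext^i_R(M,N') \cong \Ext^e_R(\Tor^R_{i-e}(M,Z), R) \cong
\Ext^e_R(\Tor^R_i(M,N), R).
$$
The functor $\Ext^e_R(-,R)$ preserves the length of a finite length module.
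\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroThm}]
For $i > \dim R$, the modules $\Ext^i_R(M,N)$ and $\Tor_i^R(M,N)$ are supported
at the finitely many singular points $\fm$, and their lengths are the sums of
the local lengths. By Lemma \ref{lem:tor}, it suffices to show that $h_c$
vanishes for all pairs of finitely generated modules over each $R_\fm$.
Completion does not change the lengths in question. So we may work over $\hR$,
in the notation of Assumptions \ref{assume:local}, with modules $M$ and $N$ to
which Corollary \ref{cor:translate} applies. Note that $n \geq c \geq 2$.

Take $t = (x_1^a, \dots, x_n^a)$ as in Corollary \ref{cor:translate}(1). By
Theorem \ref{IntroThm1}, $\tau(E_N[T_1^{-1}]) = 0$. Extending scalars along
$S[T_1^{-1}] \to A$, we get $\tau(F) = 0$ for $F = E_N \otimes_S A$. By Lemma
\ref{lem:bertini}, Theorem \ref{thm:RR} applies to $E = (E_M \otimes_S A)^*$
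and $F$. It shows that the integer
$$
\chi\left(\Hom_S(E_M,E_N) \otimes_S A\right) = \chi(E \otimes_A F)
$$
has image $0$ in $K$. Since $K$ has characteristic $0$, this integer is $0$,
and Corollary \ref{cor:translate}(2) gives $a_0 = a_1$.
\end{proof}

\appendix
\section{The top Chern class} \label{app}

The trace class also yields Walker's technical theorem \cite[1.1]{Walker}. The
link is the following lemma, valid over any commutative ring $A$.

\begin{lem} \label{lem:change}
Suppose $\tau(F) = 0$ with respect to an admissible sequence $t_1, \dots, t_n$.
If $\mu_1, \dots, \mu_n$ are homotopies on $F$ for any elements
$w_1, \dots, w_n$, then $\str(\mu_1 \cdots \mu_n) \in (w_1, \dots, w_n)$.
\end{lem}

\begin{proof}
Lemma \ref{lem:basic}, applied to
$\lambda_n, \dots, \lambda_1, \mu_1, \dots, \mu_n$, gives a cocycle $\gamma$ of
degree $n$ in $\cK = \cK(t_n, \dots, t_1, w_1, \dots, w_n)$. As $t$ is
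admissible, the projection $\cK \to (A/(t))[-n] \otimes_A \cK(w)$ is a
quasi-isomorphism. It sends $\gamma$ to $\tau(F) = 0$, so $\gamma$ is a
coboundary. The coefficient of $e_{n+1} \wedge \dots \wedge e_{2n}$ in any
coboundary lies in $(w_1, \dots, w_n)$, and for $\gamma$ this coefficient is
$\str(\mu_1 \cdots \mu_n)$.
\end{proof}

Suppose Assumptions \ref{assume} hold and $Q$ is smooth of even dimension $n$.
A {\em twisted matrix factorization} $\bE$ consists of vector bundles
$\cE_0, \cE_1$ on $\bP^{c-1}_Q$ and maps $\cE_1 \to \cE_0 \to \cE_1(1)$ whose
two composites are $W = \sum_j f_jT_j$. Its top Chern class $\ctop(\bE)$ is a
global section of a coherent sheaf on $\bP^{c-1}_Q$, with the following local
description \cite[\S 2]{Walker}.

Fix a maximal ideal $\fm$ of $Q$, a regular system of parameters
$x_1, \dots, x_n$ of $Q_\fm$, and the dual derivations $\partial_i$. Put
$S = Q_\fm[T_1, \dots, T_c]$. Cover $\bP^{c-1}_{Q_\fm}$ by basic open sets
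$U_g = \{g \ne 0\}$ on which $\cE_0$ and $\cE_1$ are free, with each $g \in S$
homogeneous and divisible by some $T_j$. Placing the sections of $\cE_0(i)$ and
$\cE_1(i)$ over $U_g$ in degrees $2i$ and $2i-1$ produces a graded matrix
factorization $F_g$ of $W$ over $S_g$. On $U_g$, the section $\ctop(\bE)$ is a
constant multiple of
\begin{equation} \label{E:ctop}
\sum_{\sigma \in \Sigma_n} \sgn(\sigma)
\str(\partial_{\sigma(1)} D \cdots \partial_{\sigma(n)} D)
\in S_g/(\partial_1 W, \dots, \partial_n W).
\end{equation}

\begin{thm}[Walker]
In this situation, if $c \geq 2$, then $\ctop(\bE) = 0$.
\end{thm}

\begin{proof}
Let $\fa \subseteq S$ be generated by the $\partial_i W$ and the
$f_j = \partial W/\partial T_j$. Every element of $\fa S_g$ has a homotopy on
$F_g$. By the Jacobian criterion, a prime of $S$ that contains $\fa$ but not
all the $T_j$ lies over a singular point of $R$, and so it contains $\fm$.
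Hence there is an $a \geq 1$ with $x_i^a \in \fa S[T_j^{-1}]$ for all $i$ and
$j$.

The classes $\tau(F_g)$ with respect to $t = (x_1^a, \dots, x_n^a)$ are thus
defined. As in the proof of Theorem \ref{IntroThm1}, they are homogeneous of
degree $-n$ and agree on overlaps. They form a global section of $\cO(-n/2)$ on
$\bP^{c-1}_{Q_\fm/(t)}$, which is zero because $c \geq 2$. By Lemma
\ref{lem:change}, every term of \eqref{E:ctop} vanishes.
\end{proof}

\end{document}
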